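\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Rosenthal's problem]{A solution of Rosenthal's problem on operators on $C[0,1]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a negative answer to a question of Rosenthal. For each $0<\ee<1$ we construct a positive, norm one operator on $C[0,1]$ whose adjoint has separable range and which is bounded below by $1-\ee$ on an infinite dimensional, reflexive subspace. We also prove, by an ordinal-quantified argument, that if an operator on $C[0,1]$ fixes no copy of $C[0,1]$, then each infinite dimensional subspace which it fixes has, for every $p<\infty$, a spreading model dominated by the $\ell_p$ basis. This contains theorems of Bourgain and of Gasparis. Together, the two results determine exactly which lower bounds on the growth of the spreading models of a fixed subspace force an operator to fix a copy of $C[0,1]$.
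\end{abstract}

\maketitle

\section{Introduction}

Much of the structure theory of $C[0,1]$ rests on theorems which say that an operator that is an isomorphism on one subspace must be an isomorphism on a much richer one. An operator $T$ \emph{fixes} a closed subspace $X$ of its domain if $T|_X$ is an isomorphic embedding, and it \emph{fixes a copy} of a Banach space $E$ if it fixes a subspace isomorphic to $E$. The basic result of this kind was proved by Rosenthal in \cite{R1}.

\begin{theorem}\label{Ros}
Let $Z$ be a Banach space. An operator $T:C[0,1]\to Z$ fixes a copy of $C[0,1]$ if and only if $T^*$ has non-separable range.
\end{theorem}

In the 1970s, Rosenthal asked the following question (see \cite{R2} and \cite[Section 7]{DLT}). Suppose that an operator $T:C[0,1]\to C[0,1]$ fixes an infinite dimensional subspace which contains no copy of $c_0$. Must $T$ fix a copy of $C[0,1]$? The question comes from the classification problem for complemented subspaces of $C[0,1]$. A positive answer would show that those with separable dual are $c_0$-saturated.

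The strongest partial results known to us are all positive. Part $(i)$ below is due to Bourgain \cite{B}, and parts $(ii)$ and $(iii)$ are due to Gasparis \cite{G1,G2}.

\begin{theorem}\label{BG}
Suppose that $T:C[0,1]\to C[0,1]$ fixes the infinite dimensional subspace $X$. Then $T$ fixes a copy of $C[0,1]$ in each of the following cases.
\begin{enumerate}[(i)]
\item $X$ has finite cotype.
\item $X$ is an asymptotic $\ell_1$ space.
\item $X$ contains no copy of $c_0$, $\|T\|=1$, and $T|_X$ is an isometry.
\end{enumerate}
\end{theorem}

We show that the answer to Rosenthal's question is negative, and we locate the point at which it changes. Let $SP_w(X)$ denote the set of spreading models generated by normalized, weakly null sequences in $X$. Given $\psi:\nn\to[1,\infty)$, we say that an infinite dimensional Banach space $X$ has property $L_\psi$ if
$$\inf_n \frac{1}{\psi(n)}\Bigl\|\sum_{i=1}^n u_i\Bigr\|>0\quad\text{for every }(u_i)_{i=1}^\infty\in SP_w(X).$$
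The infimum is allowed to depend on the spreading model. We can now state the main theorem.

\begin{theorem}\label{main}
For $\psi:\nn\to[1,\infty)$, the following are equivalent.
\begin{enumerate}[(i)]
\item Every operator on $C[0,1]$ which fixes a subspace with property $L_\psi$ fixes a copy of $C[0,1]$.
\item $\displaystyle\limsup_n \frac{\log \psi(n)}{\log n}>0$.
\end{enumerate}
\end{theorem}

Each implication follows from a more precise statement. The first of these contains parts $(i)$ and $(ii)$ of Theorem \ref{BG}.

\begin{theorem}\label{positive}
Let $T:C[0,1]\to Z$ be an operator whose adjoint has separable range, and let $X$ be an infinite dimensional Banach space a copy of which is fixed by $T$. Then for every $1<p<\infty$, some member of $SP_w(X)$ is dominated by the canonical $\ell_p$ basis.
\end{theorem}

\begin{theorem}\label{negative}
Let $\psi:\nn\to[1,\infty)$ satisfy $\lim_n \log\psi(n)/\log n=0$, and let $0<\ee<1$. There exist an operator $T:C[0,1]\to C[0,1]$ and an infinite dimensional, reflexive subspace $X$ of $C[0,1]$ with a $1$-unconditional basis such that
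\begin{enumerate}[(i)]
\item $T$ is positive and $T1=1$, so that $\|T\|=1$,
\item all measures in the range of $T^*$ are concentrated on one countable set,
\item $\|Tx\|\geqslant(1-\ee)\|x\|$ for all $x\in X$,
\item $\lim_n \|\sum_{i=1}^n u_i\|/\psi(n)=\infty$ for every $(u_i)_{i=1}^\infty\in SP_w(X)$.
\end{enumerate}
\end{theorem}

By $(ii)$, the range of $T^*$ is separable. Thus we obtain the answer to Rosenthal's question.

\begin{corollary}\label{answer}
There is an operator on $C[0,1]$ which fixes an infinite dimensional, reflexive subspace and fixes no copy of $C[0,1]$.
\end{corollary}

Our approach to Theorem \ref{positive} comes from the work of Brixey, Causey, and Frankart \cite{BCF} on the uniformity of upper estimates for weakly null sequences. They attach to each ordinal $\xi$ a constant $\Gamma(\xi)$, which measures the desired estimate on finite sets of complexity $\xi$, and they examine the least ordinal at which this constant degenerates. There they choose the rows of an array recursively, each row being controlled on families of lower complexity determined by the earlier rows, and they add the rows. We use this scheme with an exponent in place of a domination constant. Our $\Gamma(\xi)$ is the least $q$ for which there are unit vectors $x$ and probability measures $m$ on $\nn$ such that $m$ is small on sets of complexity $\xi$, while the projection of $x$ onto any set $A$ of coordinates has norm at most $m(A)^{1/q}$. In \cite{BCF} the rows are added with summable weights. Here they are placed one after another, and their sum is cut down to an extremal set of coordinates. Transfinite inductions were already used for Rosenthal's question in \cite{B} and \cite{G1}.

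This analysis also says what a counterexample must look like. If $T^*$ has separable range and $T$ fixes $X$, then $\Gamma$ is infinite at some countable ordinal. Roughly, a widely spread vector of $X$ must then be normed by functionals which see only a small random part of it. For Theorem \ref{negative} we build a norming set in which half of the summands at every node of a functional can be discarded, at a total cost of a factor $1-\ee$. Limits of the resulting random functionals can develop an infinite branch, but the branch survives with probability zero. The norming set is defined by saturation under constraints, a method introduced by Odell and Schlumprecht \cite{OS} and developed in \cite{ABM,AM}. The compact set of measures which we obtain is related to Preiss's theorem \cite{P} that Prokhorov's tightness criterion fails on the rationals.

We prove Theorem \ref{positive} in Section 3, and Theorems \ref{negative} and \ref{main} in Section 4. In Section 5 we compare our results with Theorem \ref{BG}.

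\section{Preliminaries}

All Banach spaces are real, and operators are bounded and linear. We use standard facts about basic sequences, James's characterization of reflexivity for spaces with an unconditional basis, and Milutin's theorem that $C[0,1]$ is isomorphic to $C(\Delta)$, where $\Delta\subset[0,1]$ is the Cantor set. These can be found in \cite{AK}.

If $T$ fixes $X$, then every member of $X^*$ is the restriction of a member of the range of $T^*$. Consequently, if $T^*$ has separable range, every subspace fixed by $T$ has separable dual.

A normalized basic sequence $(x_k)_{k=1}^\infty$ \emph{generates the spreading model} $(u_i)_{i=1}^\infty$ if for all scalars $(a_i)_{i=1}^n$, the numbers $\|\sum_{i=1}^n a_ix_{k_i}\|$ tend to $\|\sum_{i=1}^n a_iu_i\|$ as $k_1\to\infty$ with $k_1<\ldots<k_n$. Every normalized basic sequence has a subsequence which generates a spreading model. Members of $SP_w(X)$ are suppression $1$-unconditional, and their spans are finitely representable in $X$. We say $(u_i)_{i=1}^\infty$ is \emph{dominated by the $\ell_p$ basis} if there is $C$ such that $\|\sum a_iu_i\|\leqslant C(\sum|a_i|^p)^{1/p}$ for all finitely supported $(a_i)_{i=1}^\infty$. If $X$ and $Y$ are isomorphic, each member of $SP_w(X)$ is equivalent to a member of $SP_w(Y)$.

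\begin{rem}\label{growth}
Let $1<p<s<\infty$, and suppose that $(x_k)_{k=1}^\infty$ generates a spreading model with $\|\sum_{i=1}^nu_i\|\leqslant Cn^{1/s}$ for all $n$. Then $(x_k)_{k=1}^\infty$ is weakly null, since otherwise these norms would grow linearly. Moreover, $(u_i)_{i=1}^\infty$ is dominated by the $\ell_p$ basis. Indeed, if $\sum|a_i|^p\leqslant1$, at most $2^{(k+1)p}$ indices satisfy $2^{-k-1}<|a_i|\leqslant2^{-k}$. By unconditionality,
$$\Bigl\|\sum a_iu_i\Bigr\|\leqslant 2C\sum_{k=0}^\infty2^{-k}2^{(k+1)p/s}<\infty.$$
\end{rem}

For subsets $E,F$ of $\nn$, we write $E<F$ if every member of $E$ is smaller than every member of $F$, and we abbreviate $\{N\}<F$ to $N<F$. By a \emph{family} we mean a non-empty collection $\HH$ of finite subsets of $\nn$ which contains all subsets of its members. A family is \emph{well-founded} if no infinite set has all of its finite initial segments in $\HH$. In this case the recursion
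$$o_\HH(F)=\sup\{o_\HH(F\cup\{n\})+1: F<\{n\},\ F\cup\{n\}\in\HH\},\qquad \sup\varnothing=0,$$
assigns a countable ordinal to each $F\in\HH$. The \emph{order} of $\HH$ is $o(\HH)=o_\HH(\varnothing)$. Thus $o(\HH)=0$ only for $\HH=\{\varnothing\}$. For $N\in\nn$, put
$$\HH[N]=\{\varnothing\}\cup\{F: N<F\text{ and }\{k\}\cup F\in\HH\text{ for some }k\leqslant N\}.$$

\begin{proposition}\label{order}
If $\HH$ is a well-founded family with $o(\HH)>0$, then for every $N\in\nn$, $\HH[N]$ is a well-founded family and $o(\HH[N])<o(\HH)$.
\end{proposition}

\begin{proof}
If $\{k\}\in\HH$, the family $\{F:k<F,\ \{k\}\cup F\in\HH\}$ has order $o_\HH(\{k\})<o(\HH)$. The family $\HH[N]$ is contained in the union of $\{\varnothing\}$ and finitely many of these. It follows from the defining recursion that order is monotone under inclusion, and that the order of a finite union of well-founded families is the maximum of their orders.
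\end{proof}

\section{Spreading models of fixed subspaces}

Let $(z_n)_{n=1}^\infty$ be a basic sequence. For a finite linear combination $x=\sum a_nz_n$ and $A\subset\nn$, we write $\supp x=\{n:a_n\neq0\}$ and $Ax=\sum_{n\in A}a_nz_n$. No unconditionality is assumed.

\begin{definition}
Let $1\leqslant q<\infty$. A pair $(x,m)$ is \emph{$q$-balanced} if $x$ is a finitely supported vector of norm one, $m$ is a probability measure on $\nn$ whose support is $\supp x$, and
$$\|Ax\|\leqslant m(A)^{1/q}\quad\text{for all }A\subset\nn.$$
For $\xi<\omega_1$, let $\Gamma(\xi)\in[1,\infty]$ be the infimum of those $q$ with the following property. For every well-founded family $\HH$ with $o(\HH)\leqslant\xi$, every $\ee>0$, and every $N\in\nn$, there is a $q$-balanced pair $(x,m)$ such that $N<\supp x$ and $m(F)<\ee$ for all $F\in\HH$.
\end{definition}

A $q$-balanced pair is $q'$-balanced for all $q'\geqslant q$, so every $q>\Gamma(\xi)$ has the stated property. The function $\Gamma$ is non-decreasing. Vectors with one point support show that $\Gamma(0)=1$.

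\begin{lemma}\label{induction}
Let $1<s<\infty$. Suppose that every spreading model $(u_i)_{i=1}^\infty$ generated by a normalized block sequence of $(z_n)_{n=1}^\infty$ satisfies $\sup_n n^{-1/s}\|\sum_{i=1}^nu_i\|=\infty$. Then $\Gamma(\xi)\leqslant s$ for all $\xi<\omega_1$.
\end{lemma}

\begin{proof}
If not, let $\xi>0$ be the least ordinal with $\Gamma(\xi)>s$, and fix $s<r<q<\Gamma(\xi)$. Let $\HH$ be a well-founded family with $0<o(\HH)\leqslant\xi$, and let $0<\ee<1$ and $N\in\nn$. We will find a $q$-balanced pair $(x,m)$ with $N<\supp x$ and $m(F)<\ee$ for all $F\in\HH$. This gives the contradiction $\Gamma(\xi)\leqslant q$.

Put $N_0=N$. By Proposition \ref{order} and the minimality of $\xi$, we can recursively choose $r$-balanced pairs $(x_k,m_k)$ such that, with $N_k=\max\supp x_k$,
$$N_{k-1}<\supp x_k\qquad\text{and}\qquad m_k(F)<2^{-k}\ \text{ for all }F\in\HH[N_{k-1}].$$
If $F\in\HH$ meets $\supp x_l$ and $k>l$, then $F\cap\supp x_k\in\HH[N_{k-1}]$. Therefore
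\begin{equation}\label{one}
\text{for each }F\in\HH,\text{ we have }m_k(F)<2^{-k}\text{ for all but at most one }k.
\end{equation}

Let $R=2q/\ee$. Some subsequence of $(x_k)_{k=1}^\infty$ generates a spreading model $(u_i)_{i=1}^\infty$, and there is $n$ with $\|\sum_{i=1}^nu_i\|>Rn^{1/s}$. Define $\theta>0$ by $\theta^{1/r-1/q}=1/n$. Going far enough along the subsequence, we find a set $G$ with $|G|=n$ such that
$$\Bigl\|\sum_{k\in G}x_k\Bigr\|>Rn^{1/s}\qquad\text{and}\qquad\sum_{k\in G}2^{-k}<\frac{\ee\theta}{2}.$$
Let $y=\sum_{k\in G}x_k$ and $\nu=\sum_{k\in G}m_k$. Choose a non-empty set $B\subset\supp y$ for which the ratio
$$Q=\frac{\|By\|}{\nu(B)^{1/q}}$$
is as large as possible. Comparison with $\supp y$ shows that $Q\geqslant Rn^{1/s-1/q}\geqslant R>1$. Put
$$x=\frac{By}{\|By\|},\qquad m(A)=\frac{\nu(A\cap B)}{\nu(B)}.$$
By the maximality of $Q$, the pair $(x,m)$ is $q$-balanced.

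We need two facts about $B$. First, since the pairs $(x_k,m_k)$ are $r$-balanced,
$$\nu(B)^{1/q}\leqslant\|By\|\leqslant\sum_{k\in G}m_k(B)^{1/r}\leqslant n\,\nu(B)^{1/r}.$$
Hence $\nu(B)\geqslant\theta$. Second, no single $m_k$ carries much of the measure of $B$. To see this, fix $k\in G$ and let $t=m_k(B)/\nu(B)$ and $B'=B\setminus\supp x_k$. By the maximality of $Q$, and since $(x_k,m_k)$ is also $q$-balanced,
$$Q\nu(B)^{1/q}\leqslant\|B'y\|+\|Bx_k\|\leqslant Q(1-t)^{1/q}\nu(B)^{1/q}+\nu(B)^{1/q}.$$
As $(1-t)^{1/q}\leqslant1-t/q$, we obtain $t\leqslant q/Q\leqslant\ee/2$.

Combining these two facts with \eqref{one}, we get for every $F\in\HH$ that
$$m(F)\leqslant\max_{k\in G}\frac{m_k(B)}{\nu(B)}+\frac1\theta\sum_{k\in G}2^{-k}<\ee.$$
\end{proof}

We next relate balanced pairs to measures. For a locally constant function $z$ on $\Delta$ and $\mu\in C(\Delta)^*$, let
$$v(z,\mu)=\sum_{c\neq0}|\mu(\{z=c\})|.$$
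The sum is finite and the level sets are clopen, so $v(z,\cdot)$ is weak$^*$ continuous. Also, $v(z,\mu)\leqslant|\mu|(\{z\neq0\})$.

\begin{lemma}\label{average}
Let $(z_n)_{n=1}^\infty$ be a basic sequence of locally constant functions in $C(\Delta)$. If $(x,m)$ is $q$-balanced and $\|\mu\|\leqslant1$, then
$$\Bigl|\int x\,d\mu\Bigr|\leqslant\Bigl(\sum_n m(\{n\})\,v(z_n,\mu)\Bigr)^{1/q}.$$
\end{lemma}

\begin{proof}
Write $d\mu=\sigma\,d|\mu|$, where $\sigma$ is a Borel function with values $\pm1$. Let $\kappa$ be the product of $|\mu|$ and Lebesgue measure on $\Delta\times[0,1]$. Its total mass is at most $1$.

Fix $n$. For each level set $P=\{z_n=c\}$ with $c\neq0$ and $\mu(P)\neq0$, the set $P'=P\cap\{\sigma=\sgn\mu(P)\}$ satisfies $|\mu|(P')\geqslant|\mu(P)|$. So there is $b\in[0,1]$ with $\kappa(P'\times[0,b])=|\mu(P)|$. Let $S_n$ be the union of these sets $P'\times[0,b]$. Then
$$\kappa(S_n)=v(z_n,\mu)\qquad\text{and}\qquad\int_{S_n}\sigma(t)z_n(t)\,d\kappa(t,t')=\int z_n\,d\mu.$$
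Let $A(t,t')=\{n:(t,t')\in S_n\}$. By linearity,
$$\int x\,d\mu=\int\sigma(t)\,\bigl(A(t,t')x\bigr)(t)\,d\kappa(t,t').$$
The integrand has modulus at most $\|A(t,t')x\|\leqslant m(A(t,t'))^{1/q}$. Since
$$\int m(A(t,t'))\,d\kappa(t,t')=\sum_n m(\{n\})\kappa(S_n),$$
H\"older's inequality completes the proof.
\end{proof}

\begin{corollary}\label{blowup}
Let $T:C(\Delta)\to Z$ have norm at most $1$, and let $(z_n)_{n=1}^\infty$ be a basic sequence of locally constant functions whose closed span is fixed by $T$. Suppose that $\lim_n|\mu|(\{z_n\neq0\})=0$ for every $\mu$ in the range of $T^*$. Then $\Gamma(\xi)=\infty$ for some $\xi<\omega_1$.
\end{corollary}

\begin{proof}
Choose $\rho>0$ such that $\|Tx\|\geqslant\rho\|x\|$ on the span of $(z_n)_{n=1}^\infty$. The set $\MM=T^*(B_{Z^*})$ is weak$^*$ compact. Fix $q\in\nn$, choose $\ee>0$ with $(2\ee)^{1/q}<\rho$, and let $\HH$ be the family of all finite sets $F$ for which some $\mu\in\MM$ satisfies $v(z_n,\mu)\geqslant\ee$ for all $n\in F$.

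This family is well-founded. Indeed, if all finite initial segments of an infinite set $M$ belonged to $\HH$, compactness would give one $\mu\in\MM$ with $v(z_n,\mu)\geqslant\ee$ for all $n\in M$. This is contrary to the hypothesis.

Suppose $(x,m)$ is $q$-balanced and $m(F)<\ee$ for all $F\in\HH$. For $\mu\in\MM$, the set $F=\{n\in\supp x:v(z_n,\mu)\geqslant\ee\}$ lies in $\HH$. Since $v(z_n,\mu)\leqslant1$ for all $n$, Lemma \ref{average} gives
$$\Bigl|\int x\,d\mu\Bigr|\leqslant(m(F)+\ee)^{1/q}\leqslant(2\ee)^{1/q}.$$
Thus $\|Tx\|\leqslant(2\ee)^{1/q}<\rho$, which is impossible. Hence the countable ordinal $\xi_q=o(\HH)$ satisfies $\Gamma(\xi_q)\geqslant q$, and we may take $\xi=\sup_q\xi_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
The conclusion is an isomorphic invariant of $X$. By Milutin's theorem we may therefore assume that $T$ is defined on $C(\Delta)$, that $\|T\|\leqslant1$, and that $X$ is a subspace of $C(\Delta)$ fixed by $T$. Since the range of $T^*$ is separable, all of its members are absolutely continuous with respect to a single probability measure $\lambda$. Since $X^*$ is separable, $X$ contains a normalized, weakly null basic sequence $(y_n)_{n=1}^\infty$.

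Let $(\ee_n)_{n=1}^\infty$ be positive numbers with small sum. The functions $y_n$ tend to zero pointwise, hence in $\lambda$-measure. After passing to a subsequence, which does not increase the basis constant, we may assume that $\lambda(\{|y_n|>\ee_n\})<1/n$. Choose a locally constant $y_n'$ with $\|y_n-y_n'\|\leqslant\ee_n$, and let $z_n=y_n'1_{\{|y_n'|>2\ee_n\}}$. Then $z_n$ is locally constant,
$$\|z_n-y_n\|\leqslant3\ee_n,\qquad\text{and}\qquad\{z_n\neq0\}\subset\{|y_n|>\ee_n\}.$$
If $\sum\ee_n$ was chosen small enough, $(z_n)_{n=1}^\infty$ is a basic sequence equivalent to $(y_n)_{n=1}^\infty$ and $T$ fixes its closed span $Y$. By absolute continuity, Corollary \ref{blowup} applies. So $\Gamma(\xi)=\infty$ for some $\xi<\omega_1$.

Fix $s$ with $p<s<\infty$. By Lemma \ref{induction}, some normalized block sequence of $(z_n)_{n=1}^\infty$ generates a spreading model with $\sup_nn^{-1/s}\|\sum_{i=1}^nu_i\|<\infty$. By Remark \ref{growth}, this spreading model belongs to $SP_w(Y)$ and is dominated by the $\ell_p$ basis. As $Y$ is isomorphic to a subspace of $X$, the theorem follows.
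\end{proof}

\section{The counterexample and the proof of the Main Theorem}

Until the proof of Theorem \ref{negative} is complete, $\psi$ and $\ee$ are as in its statement. Fix $\eta>0$ with $e^\eta\leqslant4/3$ and $e^{-2\eta}\geqslant1-\ee$. For $j\in\nn$, let
$$b_j=\sqrt j+\log\max_{n\leqslant2^{j+1}}\psi(n),\qquad\delta_j=\min\Bigl\{\eta,\ \sup_{i\geqslant j}\frac{b_i}{i}\Bigr\}.$$
The hypothesis on $\psi$ gives $b_j/j\to0$. So $(\delta_j)_{j=1}^\infty$ is positive, non-increasing, and tends to zero. Put $\phi_0=w_0=1$ and
$$\phi_j=\exp(\delta_1+\ldots+\delta_j),\qquad w_j=2^{-j}\phi_j.$$
Then for $j\in\nn$,
\begin{equation}\label{weights}
\frac{w_{j-1}}{2}=e^{-\delta_j}w_j\qquad\text{and}\qquad w_j\leqslant(2/3)^j.
\end{equation}
For large $j$ we have $\log\phi_j\geqslant j\delta_j\geqslant b_j$, and therefore
\begin{equation}\label{beats}
\lim_j\frac{\phi_j}{\max_{n\leqslant2^{j+1}}\psi(n)}=\infty.
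\end{equation}
Finally, fix a strictly increasing function $h:\nn\to\nn$ such that $\delta_{h(j)}\leqslant\delta_j/2$ for all $j$. Necessarily $h(j)>j$.

Let $(e_n)_{n=1}^\infty$ be the canonical basis of $c_{00}$. Scalar sequences act on $c_{00}$ by $f(x)=\sum f(n)x(n)$, and $e_n^*$ denotes the $n^{th}$ coordinate functional.

\begin{definition}
We define formal expressions called \emph{terms} by the following two rules. Each term $\tau$ has a \emph{level} $\ell(\tau)\in\nn\cup\{\infty\}$ and represents a non-zero, finitely supported functional $f_\tau$.
\begin{enumerate}[(i)]
\item For $n\in\nn$ and $\sigma=\pm1$, $\sigma e_n^*$ is a term of level $\infty$ which represents itself.
\item Let $j\in\nn$ and $1\leqslant d\leqslant2^j$. Let $\tau_1,\ldots,\tau_d$ be terms such that $\supp f_{\tau_1}<\ldots<\supp f_{\tau_d}$ and
\begin{enumerate}[(a)]
\item $\ell(\tau_i)\geqslant h(j)$ for $1\leqslant i\leqslant d$,
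\item $\ell(\tau_i)\geqslant\max\supp f_{\tau_{i-1}}$ for $2\leqslant i\leqslant d$.
\end{enumerate}
Then $\tau=(j;\tau_1,\ldots,\tau_d)$ is a term of level $j$, and $f_\tau=w_j\sum_{i=1}^df_{\tau_i}$.
\end{enumerate}
Let $W=\{0\}\cup\{f_\tau:\tau\text{ is a term}\}$, and let $X$ be the completion of $c_{00}$ under the norm $\|x\|=\sup_{f\in W}|f(x)|$.
\end{definition}

If we change signs of coordinates of $f_\tau$, or restrict $f_\tau$ to a set which meets its support, the result is represented by a term of the same level as $\tau$. This follows by induction, because deleting summands and shrinking supports preserve (a) and (b). Also, all coordinates of members of $W$ lie in $[-1,1]$. Thus $(e_n)_{n=1}^\infty$ is a normalized, $1$-unconditional basis of $X$.

Condition (b) is responsible for the lower estimate.

\begin{lemma}\label{lower}
Every normalized block sequence in $X$ has a subsequence $(x_k)_{k=1}^\infty$ for which there is $c>0$ such that
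$$\Bigl\|\sum_{i=1}^{2^j}x_{k_i}\Bigr\|\geqslant c\,\phi_j\quad\text{whenever }j\in\nn\text{ and }j\leqslant k_1<\ldots<k_{2^j}.$$
\end{lemma}

\begin{proof}
Let $(x_k)_{k=1}^\infty$ be a normalized block sequence. We claim that, after passing to a subsequence, there are $c>0$ and terms $\pi_k$ with
$$\supp f_{\pi_k}\subset\supp x_k,\qquad f_{\pi_k}(x_k)\geqslant c,\qquad\lim_k\ell(\pi_k)=\infty.$$
Choose terms $\tau_k$ with $\supp f_{\tau_k}\subset\supp x_k$ and $f_{\tau_k}(x_k)>5/6$. If $\ell(\tau_k)\to\infty$ along a subsequence, the value $\infty$ being allowed, we take $\pi_k=\tau_k$. Otherwise we may assume that $\tau_k=(j_0;\tau_{k,1},\ldots,\tau_{k,d_k})$ with $j_0$ independent of $k$. Since $w_{j_0}f_{\tau_{k,1}}(x_k)\leqslant2/3$, we have
$$w_{j_0}\sum_{i=2}^{d_k}f_{\tau_{k,i}}(x_k)>\frac16.$$
So for some $i\geqslant2$, the term $\pi_k=\tau_{k,i}$ satisfies $f_{\pi_k}(x_k)\geqslant1/(6\phi_{j_0})$. By (b), $\ell(\pi_k)\geqslant\min\supp x_k$. This proves the claim.

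Pass to a further subsequence so that $\ell(\pi_k)\geqslant h(k)$ for all $k$ and $\ell(\pi_k)\geqslant\max\supp x_{k-1}$ for $k\geqslant2$. If $j\leqslant k_1<\ldots<k_{2^j}$, then $(j;\pi_{k_1},\ldots,\pi_{k_{2^j}})$ is a term. Its functional takes a value at least $w_j2^jc=c\,\phi_j$ at $\sum_ix_{k_i}$.
\end{proof}

We now split each functional at random. Let $\Omega=\{0,1\}^\nn$, with the uniform product probability $\mathbb P$. For $\omega=(\omega_1,\omega_2,\ldots)\in\Omega$, let $\omega'=(\omega_2,\omega_3,\ldots)$. For each term $\tau$ we define a finitely supported functional $F_\tau(\omega)$. If $\tau=\sigma e_n^*$, then $F_\tau(\omega)=\sigma e_n^*$. If $\tau=(j;\tau_1,\ldots,\tau_d)$, then
$$F_\tau(\omega)=w_{j-1}\sum_{\substack{1\leqslant i\leqslant d\\ i\equiv\omega_1\ (\mathrm{mod}\ 2)}}F_{\tau_i}(\omega').$$
Clearly $\supp F_\tau(\omega)\subset\supp f_\tau$. This operation lowers every finite level by one. We keep alternate summands because the gaps so created are what is needed to preserve (b).

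\begin{lemma}\label{closed}
For every term $\tau$ and every $\omega\in\Omega$, $F_\tau(\omega)\in W$.
\end{lemma}

\begin{proof}
We prove by induction that, in addition, if $\ell(\tau)\geqslant2$ and $F_\tau(\omega)\neq0$, then $F_\tau(\omega)$ is represented by a term of level $\ell(\tau)-1$. Here $\infty-1=\infty$, and the case $\ell(\tau)=\infty$ is trivial.

Let $\tau=(j;\tau_1,\ldots,\tau_d)$, and let $I$ be the set of $i\leqslant d$ such that $i\equiv\omega_1\pmod2$ and $F_{\tau_i}(\omega')\neq0$. Then $|I|\leqslant2^{j-1}$. If $I=\varnothing$, then $F_\tau(\omega)=0$, so assume $I\neq\varnothing$. Since $\ell(\tau_i)\geqslant h(j)\geqslant2$, for each $i\in I$ the functional $F_{\tau_i}(\omega')$ is represented by a term $\pi_i$ of level $\ell(\tau_i)-1$.

If $j=1$, then $I$ has one element $i$, and $F_\tau(\omega)=f_{\pi_i}\in W$ because $w_0=1$. Suppose $j\geqslant2$. For $i\in I$,
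$$\ell(\pi_i)\geqslant h(j)-1\geqslant h(j-1).$$
If $i'<i$ both belong to $I$, then $i'\leqslant i-2$, and so
$$\ell(\pi_i)\geqslant\max\supp f_{\tau_{i-1}}-1\geqslant\max\supp f_{\tau_{i'}}\geqslant\max\supp f_{\pi_{i'}}.$$
Therefore $(j-1;(\pi_i)_{i\in I})$ is a term, and it represents $F_\tau(\omega)$.
\end{proof}

It will be useful to have formulas for the coordinates of $f_\tau$ and $F_\tau(\omega)$. Each $n\in\supp f_\tau$ has a \emph{record} in $\tau$, which consists of a sign $\sigma$ and a finite list $(j_1,i_1),\ldots,(j_k,i_k)$. If $\tau=\sigma e_n^*$, the sign is $\sigma$ and the list is empty. If $\tau=(j;\tau_1,\ldots,\tau_d)$ and $n\in\supp f_{\tau_i}$, we take the record of $n$ in $\tau_i$ and put $(j,i)$ at the front of its list. We call $(i_1,\ldots,i_k)$ the \emph{address} of $n$. In every record, $i_l\leqslant2^{j_l}$ and $j_{l+1}\geqslant h(j_l)>j_l$. Moreover,
\begin{equation}\label{coordinates}
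f_\tau(n)=\sigma\prod_{l=1}^kw_{j_l},\qquad
F_\tau(\omega)(n)=\begin{cases}\sigma\prod_{l=1}^kw_{j_l-1}&\text{if }\omega_l\equiv i_l\ (\mathrm{mod}\ 2)\text{ for all }l\leqslant k,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Distinct members of $\supp f_\tau$ have distinct addresses. Suppose that $n,n'\in\supp f_\tau$ have lists $((j_l,i_l))_l$ and $((j'_l,i'_l))_l$ of length at least $t$, and that $i_l=i_l'$ for all $l<t$. Then the $t^{th}$ entries refer to the same subterm of $\tau$, and so
\begin{equation}\label{compare}
j_t=j_t',\qquad\text{and}\qquad i_t<i_t'\ \text{ implies }\ n<n'.
\end{equation}

Let $V$ consist of $0$ and all numbers $\pm\prod_{l=1}^kw_{j_l}$ with $k\geqslant0$ and $j_l\in\nn$. By \eqref{weights}, $V$ is a countable compact set whose only accumulation point is $0$. Let $K$ be the closure of $W$ in the compact, metrizable space $V^\nn$, and let $D$ be the set of finitely supported members of $K$. Then $D$ is countable. We identify $X$ isometrically with a subspace of $C(K)$ by regarding $x\in c_{00}$ as the function $f\mapsto f(x)$.

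By Lemma \ref{closed}, the distribution $\mu_\tau$ of $F_\tau$ is a probability measure on $K$. Let $\MM$ be the weak$^*$ closure of $\{\mu_\tau:\tau\text{ is a term}\}$ in $C(K)^*$. This is a compact, metrizable set of probability measures. Condition (a) makes it norming.

\begin{lemma}\label{norming}
For every $x\in X$, $\sup_{\mu\in\MM}|\int x\,d\mu|\geqslant(1-\ee)\|x\|$.
\end{lemma}

\begin{proof}
Let $\tau$ be a term and let $n\in\supp f_\tau$. By \eqref{coordinates} and \eqref{weights},
$$\int F_\tau(\omega)(n)\,d\mathbb P(\omega)=\sigma\prod_{l=1}^k\frac{w_{j_l-1}}{2}=f_\tau(n)\exp\Bigl(-\sum_{l=1}^k\delta_{j_l}\Bigr).$$
Since $\delta_{j_{l+1}}\leqslant\delta_{h(j_l)}\leqslant\delta_{j_l}/2$, the last sum is at most $2\eta$. Consequently, if $x\in c_{00}$ and $f_\tau(n)x(n)\geqslant0$ for all $n$, then
$$\int x\,d\mu_\tau\geqslant e^{-2\eta}f_\tau(x)\geqslant(1-\ee)f_\tau(x).$$
As $W$ is invariant under changes of sign, the supremum of $f_\tau(x)$ over such $\tau$ is $\|x\|$. The lemma follows by density.
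\end{proof}

\begin{lemma}\label{atomic}
Every $\mu\in\MM$ satisfies $\mu(D)=1$.
\end{lemma}

\begin{proof}
Choose terms $\tau^r$, $r\in\nn$, with $\mu_{\tau^r}\to\mu$ weak$^*$. By a diagonal argument, we may assume that each $n\in\nn$ is of one of two kinds. Either $n$ belongs to $\supp f_{\tau^r}$ and has the same record in $\tau^r$ for all large $r$, in which case we call $n$ \emph{stable}, or no record is the record of $n$ in $\tau^r$ for infinitely many $r$. By the record and the address of a stable integer we mean its eventual ones. Any two stable integers have their eventual records in a common $\tau^r$. So they have distinct addresses, and \eqref{compare} applies to them.

For each $c>0$, only finitely many records satisfy $\prod_{l=1}^kw_{j_l-1}\geqslant c$. Indeed, when $k\geqslant1$ the product is at most $(2/3)^{j_k-1}$, while $j_1<\ldots<j_k$ and $i_l\leqslant2^{j_l}$. By \eqref{coordinates}, if $n$ is not stable, then $F_{\tau^r}(\omega)(n)\to0$ for every $\omega$. If $n$ is stable, then $F_{\tau^r}(\omega)(n)$ is eventually constant in $r$. Hence
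$$F(\omega)=\lim_rF_{\tau^r}(\omega)$$
exists in $K$ for every $\omega\in\Omega$. By dominated convergence, $\mu$ is the distribution of $F$. The support of $F(\omega)$ consists of the stable integers whose address is congruent modulo $2$ to an initial segment of $\omega$. It suffices to show that this support is infinite for at most one $\omega$.

Let $\mathcal A$ be the tree of all initial segments of addresses of stable integers. It is finitely branching. Indeed, by \eqref{compare}, all stable integers whose addresses properly extend a given node of length $t-1$ have the same value of $j_t$, and $i_t\leqslant2^{j_t}$.

Next, $\mathcal A$ has at most one infinite branch. Suppose that $\beta$ and $\beta'$ are two infinite branches which first differ at the $t^{th}$ place, with $\beta_t<\beta'_t$. Choose a stable $n'$ whose address extends $(\beta'_1,\ldots,\beta'_t)$. Since $\beta$ is infinite and addresses are finite, infinitely many stable integers have addresses extending $(\beta_1,\ldots,\beta_t)$. By \eqref{compare} all of them are smaller than $n'$, which is absurd.

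Now suppose that $F(\omega)$ has infinite support. The initial segments of the addresses of the members of this support form an infinite subtree of $\mathcal A$. By K\"onig's lemma it has an infinite branch, and this branch is congruent to $\omega$ modulo $2$. Since $\mathcal A$ has at most one infinite branch, there is at most one such $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
The space $K$ is compact, metrizable, and zero-dimensional, so we may identify it with a closed subset of $[0,1]$. Let $t\mapsto\nu_t$ be a continuous map of $\Delta$ onto $\MM$. For a non-empty closed set $L\subset[0,1]$, let $E_L:C(L)\to C[0,1]$ be the extension operator which interpolates affinely across the gaps of $L$, and extends by constants to the left of $\min L$ and to the right of $\max L$. It is a positive isometry with $E_L1=1$. Define $S:C[0,1]\to C(\Delta)$ and $T:C[0,1]\to C[0,1]$ by
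$$(Sg)(t)=\int_Kg\,d\nu_t,\qquad T=E_\Delta S.$$
We show that $T$ and the isometric copy $E_K(X)$ of $X$ have the required properties. Item $(i)$ is clear, and $(iii)$ is Lemma \ref{norming}.

For $a\in D$, the function $t\mapsto\nu_t(\{a\})$ is upper semicontinuous, hence Borel. By Lemma \ref{atomic}, $\sum_{a\in D}\nu_t(\{a\})=1$ for all $t$. Therefore, for $\lambda\in C(\Delta)^*$ and $g\in C[0,1]$,
$$\int Sg\,d\lambda=\sum_{a\in D}g(a)\int\nu_t(\{a\})\,d\lambda(t),$$
and the coefficients of the values $g(a)$ are absolutely summable. Thus the range of $S^*$, and with it the range of $T^*$, is contained in $\ell_1(D)$. This proves $(ii)$.

Every $(u_i)_{i=1}^\infty\in SP_w(X)$ is generated by a normalized block sequence, and hence by each subsequence of that block sequence. By Lemma \ref{lower} and unconditionality, there is $c>0$ such that $\|\sum_{i=1}^nu_i\|\geqslant c\,\phi_j$ whenever $j\in\nn$ and $2^j\leqslant n<2^{j+1}$. Now $(iv)$ follows from \eqref{beats}.

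Finally, since $\phi_j\to\infty$, Lemma \ref{lower} shows that no normalized block sequence in $X$ is equivalent to the $c_0$ basis. So $X$ contains no copy of $c_0$. By $(ii)$ and $(iii)$, $X^*$ is separable, so $X$ contains no copy of $\ell_1$. Since $X$ has an unconditional basis, it is reflexive by James's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume $(ii)$, and choose $1<p<\infty$ with $1/p<\limsup_n\log\psi(n)/\log n$. If $X$ has $L_\psi$, no member of $SP_w(X)$ is dominated by the $\ell_p$ basis. By Theorem \ref{positive}, the adjoint of any operator on $C[0,1]$ which fixes $X$ has non-separable range. Theorem \ref{Ros} now gives $(i)$.

If $(ii)$ fails, then $\log\psi(n)/\log n\to0$, because $\psi\geqslant1$. The operator of Theorem \ref{negative} fixes a subspace with $L_\psi$, and its adjoint has separable range. So $(i)$ fails.
\end{proof}

\section{The theorems of Bourgain and Gasparis}

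We first indicate how parts $(i)$ and $(ii)$ of Theorem \ref{BG} follow from Theorem \ref{main}.

\begin{example}
Suppose that the infinite dimensional space $X$ has cotype $q<\infty$. The span of any $(u_i)_{i=1}^\infty\in SP_w(X)$ also has cotype $q$. By unconditionality, $\|\sum_{i=1}^nu_i\|\geqslant cn^{1/q}$ for some $c>0$. Thus $X$ has $L_\psi$ with $\psi(n)=n^{1/q}$, and we recover Bourgain's theorem.
\end{example}

\begin{example}
An asymptotic $\ell_1$ space has $L_\psi$ with $\psi(n)=n$, so we recover part $(ii)$ of Theorem \ref{BG}. In the same way, Theorem \ref{main} applies to every asymptotic $\ell_q$ space with $q<\infty$, and, with $\psi(n)=n/\log_2(n+1)$, to Schlumprecht's space \cite{S}. More generally, it applies whenever there is $q<\infty$ such that every member of $SP_w(X)$ dominates the $\ell_q$ basis. No uniformity of the constants is needed, and nothing is assumed about cotype or unconditional basic sequences in $X$.
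\end{example}

Upper estimates on spreading models are automatically uniform \cite{KO,BCF}. For lower estimates this is not so, and the difference decides Rosenthal's question. According to the next result, any non-trivial \emph{uniform} lower estimate gives a positive answer.

\begin{corollary}\label{uniform}
Let $X$ be infinite dimensional. Suppose there are $n\geqslant2$ and $c>1$ such that $\|\sum_{i=1}^nu_i\|\geqslant c$ for all $(u_i)_{i=1}^\infty\in SP_w(X)$. Then every operator $T:C[0,1]\to Z$ which fixes a copy of $X$ fixes a copy of $C[0,1]$.
\end{corollary}

\begin{proof}
Let the normalized, weakly null sequence $(x_k)_{k=1}^\infty$ generate $(u_i)_{i=1}^\infty$, and put $s_l=\|\sum_{i=1}^lu_i\|$. For fixed $l$, the normalized sums of consecutive groups of $l$ terms of $(x_k)_{k=1}^\infty$ form a weakly null sequence. In its spreading model, the sum of the first $n$ vectors has norm $s_{nl}/s_l$. Hence $s_{nl}\geqslant cs_l$, and $s_{n^k}\geqslant c^k$ for all $k$. If $n^{1/p}<c$, it follows that no member of $SP_w(X)$ is dominated by the $\ell_p$ basis. Apply Theorems \ref{positive} and \ref{Ros}.
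\end{proof}

With $n=2$, this covers all asymptotically uniformly convex spaces. It also shows that the constant in Lemma \ref{lower} has to depend on the block sequence.

\begin{rem}
Theorem \ref{negative} shows that part $(iii)$ of Theorem \ref{BG} is sharp. The hypothesis that $T|_X$ is an isometry cannot be relaxed to $\|Tx\|\geqslant(1-\ee)\|x\|$ for any $\ee>0$, even for positive $T$ and reflexive $X$.
\end{rem}

\begin{rem}
Let $T$ and $X$ be as in Theorem \ref{negative}. Any operator $U$ with $\|T-U\|<1-\ee$ fixes $X$. For a countable compact space $L$, every infinite dimensional subspace of $C(L)$ contains a copy of $c_0$ \cite{PS}, so $U$ does not factor through $C(L)$. Thus an operator on $C[0,1]$ whose adjoint has separable range need not be a norm limit of operators which factor through such spaces.

For the same reason, restriction to a compact set $L\subset D$ is never bounded below on $X$. By Lemma \ref{norming}, $\sup_{\mu\in\MM}\mu(D\setminus L)\geqslant1-\ee$ for every such $L$. So $\MM$ is a compact set of probability measures on the countable metric space $D$ which is not uniformly tight. This is the phenomenon discovered by Preiss \cite{P}.

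We do not obtain a projection with the properties of $T$. In particular, our results do not decide whether every complemented subspace of $C[0,1]$ with separable dual is $c_0$-saturated.
\end{rem}

\end{document}
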